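\documentclass[a4paper,11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{setspace}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{\textbf{An Elementary Construction of Non-K\"ahler Critical Metrics of the Dinew--Popovici Functional}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The Dinew--Popovici functional measures how far a Hermitian symplectic metric is from being K\"ahler. For compact K\"ahler surfaces $(S_1,\eta_1)$ and $(S_2,\eta_2)$, Hanwen Liu classified its critical product metrics in the Aeppli class $[\eta_1+\eta_2]_A$, and showed that a non-K\"ahler one exists if and only if both canonical bundles are smoothly trivial. That proof depends on Buchdahl's positivity theorem and on the Hermitian Monge--Amp\`ere theorem. We prove the same result with neither. The classification is read off from the exterior derivative of one 6-form. The metrics are obtained by adding an explicit oscillation in each of finitely many charts and removing the error by the contraction principle. Only linear elliptic theory is quoted.
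\end{abstract}

\tableofcontents
\onehalfspacing

\section{Introduction and Background}\label{section_introduction}

A Hermitian form $\omega$ on a compact complex manifold $X$ is Hermitian symplectic if $\omega+\rho+\bar\rho$ is closed for some $(2,0)$-form $\rho$. Dinew and Popovici \cite{DinewPopovici} studied the least value $\mathcal F_X(\omega)$ of $\|\rho\|^2_{L^2(\omega)}$ as $\omega$ ranges over an Aeppli class. They showed that on a 3-fold the critical points of $\mathcal F_X$ are K\"ahler, and Soheil asked whether this remains true in higher dimensions \cite[Question~1.5]{Soheil}.

Liu \cite{Liu} showed that it fails on products of two K\"ahler surfaces $(S_i,\eta_i)$. By \cite[Theorem~2.4]{Liu}, a non-K\"ahler product $\omega_1+\omega_2$ with $\omega_i\in[\eta_i]_A$ is critical exactly when
$$
\omega_i^2=2\rho_i\wedge\bar\rho_i\qquad(i=1,2),
$$
where $\rho_i$ is the minimizing $(2,0)$-form of $\omega_i$. By \cite[Theorem~3.1]{Liu}, such a product exists exactly when $K_{S_1}$ and $K_{S_2}$ are smoothly trivial. To solve the displayed equation, Liu fixes a nowhere-zero $\partial$-exact form $\rho_i$ and then looks for $\omega_i$. This takes two deep theorems. Buchdahl's criterion \cite{Buchdahl1,Buchdahl2}, which rests on the theory of positive currents, supplies a positive form. The Hermitian Monge--Amp\`ere theorem \cite{Cherrier,TosattiWeinkove}, which rests on nonlinear a priori estimates extending those of Yau, then adjusts its volume form.

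In this article, we prove both statements in full (Theorems~\ref{critical_products} and~\ref{existence}) without these theorems. For the first, we write the Euler--Lagrange equation as the closedness of a 6-form, which gives both implications at once. For the second, we let $\rho$ vary. Starting near the K\"ahler form, we lower the defect $\omega^2-2\rho\wedge\bar\rho$ to zero, one chart at a time. In a chart, an explicit oscillation of frequency $N$ lowers it by the required amount up to an error of order $1/N$, and positivity is checked on a $2\times2$ matrix. The error is small enough for the contraction principle, and the linear estimate needed there comes from Stokes' theorem.

The reduction to an equation on each surface and the use of a nowhere-zero exact form are Liu's, and the first variation is computed as in \cite{DinewPopovici,Liu}. The oscillation is a corrugation in the sense of convex integration \cite{Nash1,Kuiper,Gromov}. Following an approximate oscillatory step by an exact perturbative one is the strategy of the smooth isometric embedding theorem \cite{Nash2,Gunther}. Our linear estimate applies an $L^2$ identity for exact 2-forms to Lie derivatives, as Donaldson does in \cite[Lemma~1]{Donaldson}. It treats the oscillating direction separately, as in the theory of laminates \cite{CKV}.

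Section~\ref{section_products} contains the classification and Section~\ref{section_existence} the construction. Section~\ref{section_remarks} compares the result with \cite{Liu}.

\section{Critical Product Metrics}\label{section_products}

Manifolds are compact and connected, and forms are smooth unless stated otherwise. We write $dd^c=2i\partial\bar\partial$ and omit pullbacks from the factors of a product. The terminology follows \cite{Liu}.

\subsection{The functional and its Euler--Lagrange equation}

Let $(X,\eta)$ be a K\"ahler manifold of complex dimension $n\geq2$. The Aeppli class $[\eta]_A$ consists of the forms
$$
\omega_v=\eta+\partial\bar v+\bar\partial v,\qquad v\in\Omega^{1,0}(X),
$$
all of which are $dd^c$-closed. A \emph{completion} of a real $(1,1)$-form $\omega$ is a $(2,0)$-form $\rho$ with $d(\omega+\rho+\bar\rho)=0$. Let $\cH$ be the finite-dimensional space of holomorphic 2-forms, which are closed because $X$ is K\"ahler. Since
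\begin{equation}\label{closed_form}
\omega_v+\partial v+\overline{\partial v}=\eta+d(v+\bar v),
\end{equation}
the completions of $\omega_v$ are the elements of $\partial v+\cH$. For a positive form $\omega\in[\eta]_A$, the inner product of $(2,0)$-forms is
$$
\langle\alpha,\beta\rangle_{L^2(\omega)}=\frac1{(n-2)!}\int_X\alpha\wedge\bar\beta\wedge\omega^{n-2}.
$$
The \emph{canonical completion} $\rho_\omega$ is the one of least norm, that is, the one orthogonal to $\cH$. It vanishes identically if and only if $d\omega=0$. The functional is $\mathcal F_X(\omega)=\|\rho_\omega\|^2_{L^2(\omega)}$. We call $\omega$ \emph{critical} if the derivative of $\mathcal F_X$ at $\omega$ vanishes in the direction $\partial\bar u+\bar\partial u$ for every $u\in\Omega^{1,0}(X)$.

\begin{lemma}\label{euler_lagrange}
Let $n=4$, let $\omega\in[\eta]_A$ be positive, and put $\rho=\rho_\omega$. Then $\omega$ is critical if and only if the 6-form
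$$
\Xi=(\rho+\bar\rho)\wedge\omega^2+2\rho\wedge\bar\rho\wedge\omega
$$
is closed.
\end{lemma}

\begin{proof}
Let $\psi=\partial\bar u+\bar\partial u$. The canonical completion of $\omega+t\psi$ is $\rho+t\partial u+\theta_t$, with $\theta_t\in\cH$ and $\theta_0=0$. Orthogonality to $\cH$ is an invertible linear system for $\theta_t$ with coefficients polynomial in $t$, so $\theta_t$ is smooth in $t$. As $\dot\theta_0\in\cH$ is orthogonal to $\rho$, it does not contribute to the first variation. Comparing bidegrees, we find that the first variation is
$$
\frac{d}{dt}\bigg|_{t=0}\frac12\int_X(\rho+t\partial u)\wedge\overline{(\rho+t\partial u)}\wedge(\omega+t\psi)^2
=\frac12\int_Xd(u+\bar u)\wedge\Xi
=\frac12\int_X(u+\bar u)\wedge d\Xi.
$$
The lemma follows because $u+\bar u$ is an arbitrary real 1-form.
\end{proof}

\subsection{The equation on a product of surfaces}

Let $(X,\eta)=(S_1\times S_2,\eta_1+\eta_2)$ be a product of K\"ahler surfaces. Let $\omega_i=\eta_i+\partial\bar v_i+\bar\partial v_i$ be positive on $S_i$, and put
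$$
\omega=\omega_1+\omega_2,\qquad \rho_i=\partial v_i,\qquad Q_i=\omega_i^2-2\rho_i\wedge\bar\rho_i.
$$
For reasons of degree, $\rho_i\wedge\omega_i=0$, and every 4-form on $S_i$ is closed.

\begin{lemma}\label{completions}
The canonical completion of $\omega_i$ is $\rho_i$, and that of $\omega$ is $\rho_1+\rho_2$.
\end{lemma}

\begin{proof}
These forms are completions by~\eqref{closed_form}, so we only check orthogonality. For a holomorphic 2-form $\theta$ on $S_i$, Stokes' theorem gives $\int_{S_i}\partial v_i\wedge\bar\theta=0$. For a holomorphic 2-form $\theta$ on $X$, it gives
$$
\int_X\rho_1\wedge\bar\theta\wedge\omega^2
=\int_X\partial v_1\wedge\bar\theta\wedge\omega_2^2
=\int_Xd(v_1\wedge\bar\theta\wedge\omega_2^2)=0,
$$
and likewise for $\rho_2$.
\end{proof}

\begin{theorem}[{Liu \cite[Theorem~2.4]{Liu}}]\label{critical_products}
The metric $\omega_1+\omega_2$ is critical for $\mathcal F_X$ in the full class $[\eta]_A$ if and only if either both $\omega_i$ are K\"ahler, or $Q_1$ and $Q_2$ both vanish identically.
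\end{theorem}

\begin{proof}
By Lemma~\ref{completions} and the relations $\rho_i\wedge\omega_i=0$, we have
$$
\Xi=(\rho_1+\bar\rho_1)\wedge\omega_2^2+2\omega_1\wedge\rho_2\wedge\bar\rho_2
+(\rho_2+\bar\rho_2)\wedge\omega_1^2+2\omega_2\wedge\rho_1\wedge\bar\rho_1.
$$
Since $d(\rho_i+\bar\rho_i)=-d\omega_i$, it follows that
\begin{equation}\label{product_equation}
d\Xi=-d\omega_1\wedge Q_2-d\omega_2\wedge Q_1.
\end{equation}
This vanishes in both of the stated cases, so Lemma~\ref{euler_lagrange} gives criticality.

Conversely, suppose that $d\Xi=0$ and, say, $d\omega_1\not\equiv0$. The two terms in~\eqref{product_equation} have different degrees along $S_1$, so each vanishes. The first gives $Q_2\equiv0$. Then $\rho_2\not\equiv0$, hence $d\omega_2\not\equiv0$, and the second gives $Q_1\equiv0$.
\end{proof}

\section{Existence in a Given K\"ahler Class}\label{section_existence}

Recall that a complex line bundle has a nowhere-zero smooth section if and only if its integral first Chern class is zero.

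\begin{theorem}[{Liu \cite[Theorem~3.1]{Liu}}]\label{existence}
Let $(S_1,\eta_1)$ and $(S_2,\eta_2)$ be compact K\"ahler surfaces, and let $X=S_1\times S_2$. The following are equivalent.
\begin{enumerate}
\item[(i)] Some non-K\"ahler Hermitian metric $\omega_1+\omega_2$, with $\omega_i\in[\eta_i]_A$, is critical for $\mathcal F_X$ in the full class $[\eta_1+\eta_2]_A$.
\item[(ii)] For $i=1,2$, we have $c_1(K_{S_i})=0$ in $H^2(S_i,\mathbb Z)$.
\end{enumerate}
\end{theorem}

If (i) holds, then $2\rho_i\wedge\bar\rho_i=\omega_i^2>0$ by Theorem~\ref{critical_products}. So $\rho_i$ trivializes $K_{S_i}$, which is (ii). For the converse we work on a single K\"ahler surface $(S,\eta)$.

\subsection{The defect}

We call $v\in\Omega^{1,0}(S)$ \emph{nondegenerate} if $\omega_v>0$ and $\partial v$ is nowhere zero. The \emph{defect} of $v$ is the 4-form
$$
Q(v)=\omega_v^2-2\,\partial v\wedge\overline{\partial v}.
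$$
We seek a nondegenerate $v$ with $Q(v)=0$. Squaring~\eqref{closed_form} and integrating gives
\begin{equation}\label{total_defect}
\int_SQ(v)=\int_S\eta^2-4\int_S\partial v\wedge\overline{\partial v}.
\end{equation}

We write local holomorphic coordinates as $z=(x_1+ix_2)/2$ and $w=(x_3+ix_4)/2$, so that $dx_1=dz+d\bar z$. A \emph{coordinate cube} is an open cube in the variables $x_j$ whose closure lies in the chart. Define the \emph{coefficients} $(a,b,c,r)$ of $v$ by
$$
\omega_v=ia\,dz\wedge d\bar z+ib\,dw\wedge d\bar w+c\,d\bar z\wedge dw+\bar c\,dz\wedge d\bar w,
\qquad \partial v=r\,dz\wedge dw.
$$
Then $\omega_v>0$ means that $b>0$ and $ab>|c|^2$. With the positive form $\mu=dz\wedge dw\wedge d\bar z\wedge d\bar w$, we have
\begin{equation}\label{local_defect}
Q(v)=2\left(ab-|c|^2-|r|^2\right)\mu.
\end{equation}

The model for the construction is the torus $\mathbb R^4/2\pi\mathbb Z^4$ with $\eta=i\,dz\wedge d\bar z+i\,dw\wedge d\bar w$. There the single wave $v=e^{ix_1}dw/\sqrt2$ has $a=b=1$ and $|c|^2=|r|^2=1/2$, so it solves the problem. On a general surface we add one wave per chart, beginning with the form given by the next lemma (compare \cite[Lemma~3.2]{Liu}).

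\begin{lemma}\label{starting_form}
If $K_S$ is smoothly trivial, then there is a nondegenerate $v$ with $Q(v)>0$.
\end{lemma}

\begin{proof}
Let $\sigma$ be a nowhere-zero $(2,0)$-form and $f$ a Morse function on $S$. Away from finitely many points, $f$ can be used as a local coordinate. The Riemann--Lebesgue lemma therefore gives $\int_Se^{iNf}\sigma\wedge\bar\theta\to0$ as $N\to\infty$, for each $\theta\in\cH$. Use the orthogonal Hodge decomposition $\Omega^{2,0}(S)=\partial\Omega^{1,0}(S)\oplus\cH$ to write $e^{iNf}\sigma=\partial u_N+\theta_N$. As $\cH$ is finite-dimensional, $\theta_N\to0$ uniformly, so $\partial u_N$ is nowhere zero for some large $N$. Take $v=\varepsilon u_N$ with $\varepsilon>0$ small.
\end{proof}

\subsection{Removing a small error}

Fix a coordinate cube $U$ and a compact set $K\subset U$. Our forms will oscillate on $K$ in the variable $x_1$, with a large integer frequency $N$, so we give derivatives in this direction the weight $1/N$. Constants $C,C_I,\varepsilon>0$ are independent of $N$.

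Extend the fields $\partial/\partial x_j$ from $U$ to real vector fields $Y_1,\dots,Y_4$ on $S$. Choose real vector fields $Y_5,\dots,Y_m$, supported in $S\setminus K$, which span the tangent space at each point of $S\setminus U$. Put $Z_1=Y_1/N$ and $Z_j=Y_j$ for $j\geq2$. For a word $I=(j_1,\dots,j_l)$, let $\cL_I=\cL_{Z_{j_1}}\cdots\cL_{Z_{j_l}}$ be the iterated Lie derivative. For a tensor field $T$, set
$$
\|T\|_k=\sum_{|I|\leq k}\|\cL_IT\|_{L^2(\eta)}.
$$
For each fixed $N$, this norm defines the Sobolev space $W^{k,2}$.

We write $T_N=\cO(N^{-l})$ if $\sup_S|\cL_IT_N|\leq C_IN^{-l}$ for every word $I$, including the empty one. By the Leibniz rule, such bounds multiply. Every fixed tensor field is $\cO(1)$. If $A(p,s)$ is a smooth function on $S\times\mathbb R/2\pi\mathbb Z$ which vanishes for $p\notin K$, then
\begin{equation}\label{oscillating_bound}
A(p,Nx_1(p))=\cO(1),
\end{equation}
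because applying $Z_j$ replaces $A$ by $\partial_sA+N^{-1}\partial_{x_1}A$ if $j=1$, by $\partial_{x_j}A$ if $2\leq j\leq4$, and by zero if $j\geq5$.

We need the two inequalities
\begin{equation}\label{sobolev}
\sup_S|\alpha|\leq CN^{1/2}\|\alpha\|_3,\qquad
\|\alpha\wedge\beta\|_5\leq CN^{1/2}\|\alpha\|_5\|\beta\|_5.
\end{equation}
On $S\setminus U$, the first is the usual embedding $W^{3,2}\subset C^0$, expressed in the fixed fields $Y_5,\dots,Y_m$. On $U$, the fields $Z_1,\dots,Z_4$ are the coordinate fields of $(Nx_1,x_2,x_3,x_4)$. This change of variables turns $U$ into a row of $N$ cubes of fixed size and multiplies the $L^2$ norm of a function by $N^{1/2}$. Applying the same embedding to the coefficients of $\alpha$ on each cube proves the first inequality. The second follows from it, because in each term of the Leibniz rule one factor carries at most two derivatives.

\begin{lemma}\label{correction}
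Let $\gamma_N=\cO(1)$ be real $(1,1)$-forms with $dd^c\gamma_N=0$ and $\gamma_N\geq\varepsilon\eta$. Let $e_N=\cO(N^{-1})$ be real 4-forms with $\int_Se_N=0$. For every large $N$, there is a smooth real function $\phi$ with
$$
\gamma_N+dd^c\phi>0,\qquad(\gamma_N+dd^c\phi)^2=\gamma_N^2+e_N.
$$
\end{lemma}

\begin{proof}
We drop the index $N$. The projection onto the self-dual 2-forms of the metric $\gamma$ is
$$
P\beta=\beta^{2,0}+\beta^{0,2}+\frac{\gamma\wedge\beta}{\gamma^2}\,\gamma,
$$
so $P=\cO(1)$. If $\beta$ is real and exact, then
$$
0=\int_S\beta\wedge\beta=\|P\beta\|^2_{L^2(\gamma)}-\|\beta-P\beta\|^2_{L^2(\gamma)},
$$
and hence $\|\beta\|_0\leq C\|P\beta\|_0$. The forms $\cL_I\beta$ are exact too. Applying this inequality to them and using the Leibniz rule gives $\|\beta\|_k\leq C(\|P\beta\|_k+\|\beta\|_{k-1})$ for $1\leq k\leq5$. By induction, $\|\beta\|_5\leq C\|P\beta\|_5$. In particular,
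\begin{equation}\label{linear_estimate}
\|dd^c\phi\|_5\leq C\|\gamma\wedge dd^c\phi\|_5
\end{equation}
for smooth real $\phi$, and by density for real $\phi\in W^{7,2}$.

Consider the operator $\phi\mapsto2\gamma\wedge dd^c\phi$ from $W^{7,2}$ to $W^{5,2}$. Up to a volume form and first-order terms it is the Laplacian of $\gamma$, so it is Fredholm of index zero. Its kernel consists of the constants by~\eqref{linear_estimate}. Since $dd^c\gamma=0$, its image lies in the hyperplane $E$ of real 4-forms of integral zero, and therefore equals $E$. For $f\in E$, let $Tf=dd^c\phi$, where $2\gamma\wedge dd^c\phi=f$. Then $\|Tf\|_5\leq C\|f\|_5$, and the equation to be solved becomes
$$
f=e-(Tf)^2.
$$
The right-hand side maps $E$ to $E$ by Stokes' theorem, and it maps $0$ to $e$. By~\eqref{sobolev}, its Lipschitz constant on the ball $\|f\|_5\leq2\|e\|_5$ is at most $CN^{1/2}\|e\|_5\leq CN^{-1/2}$. Once this is below $1/2$, the map is a contraction of the ball and has a fixed point.

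The corresponding function satisfies $\sup_S|dd^c\phi|\leq CN^{-1/2}$ by~\eqref{sobolev}. Thus $\gamma+dd^c\phi>0$ for large $N$, and the equation is elliptic at $\phi\in W^{7,2}\subset C^4$. Differentiating it and applying linear Schauder regularity repeatedly shows that $\phi$ is smooth.
\end{proof}

\subsection{Lowering the defect}

\begin{proposition}\label{lowering}
Let $v$ be nondegenerate, and let $\chi$ be a smooth real function with compact support $K$ in a coordinate cube $U$. If $q=Q(v)-\chi^2\eta^2$ is nonnegative, then there is a nondegenerate $v'$ with $Q(v')=q$.
\end{proposition}

\begin{proof}
\emph{Step 1: a loop of pointwise solutions.} Let $(a,b,c,r)$ be the coefficients of $v$ on $U$. Put $\delta=\frac12\chi\,(\eta^2/\mu)^{1/2}$, so that $\chi^2\eta^2=4\delta^2\mu$. Since $r$ is nowhere zero, the function $\kappa=\delta/(\delta^2+|r|^2)^{1/2}$ is smooth and $|\kappa|<1$. For $s\in\mathbb R/2\pi\mathbb Z$, define
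$$
g=r\sum_{j\geq1}\kappa^je^{ijs},\qquad
h=\frac2b\left(\operatorname{Re}\big((\bar c+\bar r)g\big)+|g|^2-\delta^2\right).
$$
Both functions are smooth and vanish outside $K$. The mean of $g$ over $s$ is zero, and that of $|g|^2$ is $|r|^2\kappa^2/(1-\kappa^2)=\delta^2$. Hence $h$ also has mean zero.

Now consider the coefficients
\begin{equation}\label{new_coefficients}
(a+h,\ b,\ c+g,\ r+g).
\end{equation}
The definition of $h$ says that
$$
(a+h)b-|c+g|^2-|r+g|^2=ab-|c|^2-|r|^2-2\delta^2.
$$
By~\eqref{local_defect}, their defect is therefore $q$ for every $s$. They are also nondegenerate: we have $r+g=r/(1-\kappa e^{is})\ne0$ and $b>0$, while $q\geq0$ gives $(a+h)b-|c+g|^2\geq|r+g|^2>0$.

Let $\hat\omega_N$ and $\hat\rho_N$ be the $(1,1)$-form and the $(2,0)$-form with coefficients~\eqref{new_coefficients} at $s=Nx_1$, extended by $\omega_v$ and $\partial v$ outside $K$. They are $\cO(1)$ by~\eqref{oscillating_bound}. By the above and the compactness of $S\times\mathbb R/2\pi\mathbb Z$,
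\begin{equation}\label{model_forms}
\hat\omega_N^2-2\hat\rho_N\wedge\overline{\hat\rho_N}=q,\qquad
\hat\omega_N\geq2\varepsilon\eta,\qquad|\hat\rho_N|\geq2\varepsilon
\end{equation}
for some $\varepsilon>0$ independent of $N$.

\emph{Step 2: integrating the loop.} As $g$ and $h$ have mean zero, their primitives $G=\int_0^sg$ and $H=\int_0^sh$ are periodic in $s$. They vanish outside $K$. Set
$$
u_N=v+\frac1N\Big(G\,dw-\frac i2H\,dz\Big)\Big|_{s=Nx_1}.
$$
Using $dx_1=dz+d\bar z$ and~\eqref{oscillating_bound}, we find
$$
du_N=dv+\Big(g\,dz\wedge dw+g\,d\bar z\wedge dw+\frac i2h\,dz\wedge d\bar z\Big)\Big|_{s=Nx_1}+\cO(N^{-1}),
$$
and consequently
\begin{equation}\label{approximation}
\omega_{u_N}=\hat\omega_N+\cO(N^{-1}),\qquad
\partial u_N=\hat\rho_N+\cO(N^{-1}),\qquad
Q(u_N)=q+\cO(N^{-1}).
\end{equation}

\emph{Step 3: removing the error.} For large $N$, the numbers $M_N=4\int_S\partial u_N\wedge\overline{\partial u_N}$ are bounded away from zero. By~\eqref{total_defect},
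$$
\int_SQ(tu_N)=\int_SQ(u_N)-(t^2-1)M_N
$$
for real $t$. So there are constants $t_N=1+\cO(N^{-1})$ such that $v_N=t_Nu_N$ satisfies $\int_SQ(v_N)=\int_Sq$. Since $du_N=\cO(1)$, the relations~\eqref{approximation} remain true with $v_N$ in place of $u_N$. By~\eqref{model_forms}, we then have $\omega_{v_N}\geq\varepsilon\eta$ and $|\partial v_N|\geq\varepsilon$ for large $N$.

Apply Lemma~\ref{correction} to $\gamma_N=\omega_{v_N}$ and $e_N=q-Q(v_N)$, fix a large $N$, and put $v'=v_N-i\partial\phi$. Then $\partial v'=\partial v_N$ and $\omega_{v'}=\gamma_N+dd^c\phi>0$. Thus $v'$ is nondegenerate and $Q(v')=Q(v_N)+e_N=q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{existence}]
It remains to show that (ii) implies (i). Let $(S,\eta)$ be either factor, and take $v$ from Lemma~\ref{starting_form}. Choose smooth real functions $\chi_1,\dots,\chi_l$ with no common zero, each compactly supported in a coordinate cube. After multiplying them all by one positive smooth function, we have
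$$
Q(v)=(\chi_1^2+\dots+\chi_l^2)\,\eta^2.
$$
Proposition~\ref{lowering} removes the summands one at a time. After $l$ steps we obtain a nondegenerate form with zero defect.

This gives positive forms $\omega_i\in[\eta_i]_A$ with $Q_i=0$ for $i=1,2$. Their canonical completions are nonzero by Lemma~\ref{completions}, so $\omega_1+\omega_2$ is not K\"ahler. It is critical by Theorem~\ref{critical_products}.
\end{proof}

\section{Concluding Remarks}\label{section_remarks}

The analytic facts used above are the Hodge decomposition, the Riemann--Lebesgue lemma, the Sobolev embedding, the contraction principle, and the Fredholm and regularity theory of linear elliptic operators. Lemma~\ref{correction} is a perturbative case of the theorem of \cite{Cherrier,TosattiWeinkove}, but its proof needs no continuity method and no nonlinear a priori estimate. Curves, divisors and currents do not appear at all.

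The saving comes from the fact that $Q(v)=0$ is a single real equation for a $(1,0)$-form. Fixing $\partial v$ in advance, as in \cite{Liu}, turns it into a Monge--Amp\`ere equation with large data. That method has the advantage of prescribing the completion up to scale, which ours does not and which Theorem~\ref{existence} does not require.

We have not revisited the Hessian and the torsion flow studied in the later sections of \cite{Liu}. The instability results there hold for every non-K\"ahler critical product, so they apply to the metrics constructed here.

\singlespacing

\end{document}
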